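\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\renewcommand{\t}{^{\top}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
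\newcommand{\Lam}{\mathbf{\Lambda}}
\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\uhat}{\widehat{\mathbf{U}}}
\newcommand{\vhat}{\widehat{\mathbf{V}}}
\newcommand{\ubar}{\overline{\mathbf{U}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}

\title{The First-Order Expansion of Tensor Singular Vectors:\\
A Short Proof by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of the main theorem of Agterberg and Zhang (2024): under heteroskedastic subgaussian noise, each row of the error of higher-order orthogonal iteration (\texttt{HOOI}) is linear in the noise to first order. One deterministic lemma shows that a \texttt{HOOI} update is a contraction and is stable under a change of the noise. We apply it with all of the noise removed and with one slice of the noise removed. No row-wise analysis of the initialization or of the intermediate iterates is needed. The argument works under weaker hypotheses than the original, and its second-order remainder is smaller and free of the condition number. We also show that the original bound omits a logarithmic term when the rank is small and the signal is very strong. We prove the corrected bound in that range and the original bound in all other cases.
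\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Multiway arrays in imaging and network analysis are often modeled as a tensor of low Tucker rank plus noise, and the usual way to estimate the factors is higher-order orthogonal iteration \citep[\texttt{HOOI};][]{ddv}. Its estimation error was determined by \citet{zx}, but confidence statements require finer information. \citet{az24} supplied that information by expanding each row of the estimated singular vectors to first order in the noise. Their limit theorems, confidence regions, and tests all rest on this expansion.

The known proof is long. It builds on the $\ell_{2,\infty}$ analysis of \citet{az22}, which runs an auxiliary copy of \texttt{HOOI}, with its own spectral initialization, for every deleted slice of the noise. The row norms of the iterates and their distances to these copies are controlled by a joint induction over iterations, modes, and slices. Four further approximation lemmas then isolate the linear term. This suggests the following question:
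\begin{center}
\textit{Can the expansion be proved without following the rows of the iterates through the algorithm?}
\end{center}
We show that it can. \texttt{HOOI} is a contraction in spectral norm on a ball of constant radius about the truth, so it forgets its starting point. To study one row of the output, it is enough to compare the output with a single fixed point, namely that of the problem in which the row carries no noise.

\subsection{Our Contributions}
\begin{itemize}
\item \textbf{A short proof.} We prove the expansion (Theorem~\ref{thm:main}), including the version with growing condition number and incoherence (Theorem~\ref{thm:general}). The entire argument is in Appendix~\ref{sec:proof}. Its only outside ingredients are nets of the sphere, the Banach fixed point theorem, and the inequalities of Hoeffding, Bernstein, Weyl, and Davis--Kahan.
\item \textbf{Weaker hypotheses.} The signal-to-noise condition has no logarithmic factor and no upper limit. For bounded rank, five iterations suffice.
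\item \textbf{A correction.} The bound printed in \citet{az24} is false in one range of parameters, where a logarithmic term is missing (Proposition~\ref{prop:log}). Their normal approximations for rows and entries are unaffected, and we derive both (Theorems~\ref{thm:rows} and~\ref{thm:entries}).
\end{itemize}

\subsection{Paper Organization}
Section~\ref{sec:model} describes the algorithm and the model. Section~\ref{sec:expansion} states the expansion, and Section~\ref{sec:dist} states its distributional consequences. Sections~\ref{sec:related} and~\ref{sec:discussion} cover earlier work and the scope of the method. The general theorem and all proofs are in the appendices.

\subsection{Notation and Background on Tensor Algebra}
We write $a\lesssim b$ or $a=O(b)$ if $a\le Cb$, where $C$ depends only on the constants in the hypotheses. We write $a\asymp b$ if $a\lesssim b\lesssim a$, and $a\ll b$ or $a=o(b)$ if $a/b\to0$. For a matrix, $\|\cdot\|$ is the spectral norm, $\|\cdot\|_{2,\infty}$ is the largest Euclidean norm of a row, and $\ran$ is the column space. We set $\off(\bA)=\bA-\diag(\bA)$. Projections are always orthogonal, and two projections of equal rank satisfy $\|\bP-\bP'\|=\|(\bI-\bP')\bP\|$.

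For $\cZ\in\mathbb{R}^{p_1\times p_2\times p_3}$, the spectral norm $\|\cZ\|$ is the maximum of $\sum_{a,b,c}\cZ_{abc}x_ay_bw_c$ over unit vectors $x,y,w$. Modes are numbered modulo three, and $\times_k$ is the mode-$k$ product. The matricization $\bZ_k$ of $\cZ$ has rows indexed by $i_k$ and columns indexed lexicographically by $(i_{k+1},i_{k+2})$. We use the same convention for other tensors.

A tensor $\cT$ has Tucker rank $(r_1,r_2,r_3)$ if $\rank\bT_k=r_k$. We write $\bT_k=\bU_k\Lam_k\bV_k\t$ for the compact singular value decomposition, and we set
\[
\bP_k^\star=\bU_k\bU_k\t,\qquad \bQ_k^\star=\bP_{k+1}^\star\otimes\bP_{k+2}^\star .
\]
Then $\cT=\cC\times_1\bU_1\times_2\bU_2\times_3\bU_3$ for a core tensor $\cC$, and $\bQ_k^\star\bV_k=\bV_k$. The signal strength, condition number, and incoherence are
\[
\lambda=\min_k\|\Lam_k\inv\|\inv,\qquad
\kappa=\max_k\|\Lam_k\|\|\Lam_k\inv\|,\qquad
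\mu_0=\max_k\sqrt{p_k/r_k}\,\|\bU_k\|_{2,\infty}\ge1 .
\]

\section{Methodology and Model}\label{sec:model}

Let $\widetilde\cT$ be the observed tensor. Iteration $t\ge1$ of \texttt{HOOI} updates the modes $k=1,2,3$ in turn by
\begin{equation}\label{eq:hooi}
\uhat_k^{(t)}=\text{the leading $r_k$ left singular vectors of }\ \widetilde\bT_k(\bP_{k+1}\otimes\bP_{k+2}),
\end{equation}
where $\bP_j$ is the projection onto the most recent estimate for mode $j$. The algorithm is usually written with orthonormal bases in place of the projections, which gives the same left singular vectors.

\subsection{Initialization via Diagonal Deletion}
For $k=2,3$, the starting value $\uhat_k^{(0)}$ consists of the leading $r_k$ eigenvectors of $\off(\widetilde\bT_k\widetilde\bT_k\t)$. Deleting the diagonal removes the bias caused by unequal noise variances.

\subsection{Model and Technical Assumptions}
We observe $\widetilde\cT=\cT+\cZ$, where $\cT$ is deterministic and its Tucker rank is known. The following assumptions hold throughout.

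\begin{assumption}[Noise]\label{ass:noise}
The entries of $\cZ$ are independent and centered, and $\mathbb{E}\exp(\cZ_{abc}^2/\sigma^2)\le2$.
\end{assumption}

\begin{assumption}[Regime]\label{ass:regime}
For every $k$ we have $p_k\asymp p$ and $r_k\asymp r:=\max_jr_j$. Moreover, $r\lesssim\sqrt p$.
\end{assumption}

Statements that hold with probability $1-O(p^{-10})$ are vacuous for bounded $p$, so we always take $p$ sufficiently large.

\section{First-Order Expansion of the Singular Vectors}\label{sec:expansion}

Singular vectors are identified only up to rotation. If $\bU_k\t\uhat_k^{(t)}$ has singular value decomposition $\bW_1\mathbf{\Sigma}\bW_2\t$, we align the estimate using $\bW_k^{(t)}=\bW_1\bW_2\t$. Below, $C_0$ and $C_1$ are constants that depend only on those in Assumption~\ref{ass:regime}, and
\[
\gamma=\frac{C_1\sigma\sqrt{pr}}{\lambda},\qquad
t_0=1+\frac{\log(\lambda/\sigma)}{\log(1/\gamma)} .
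\]
The number $\gamma$ is the contraction factor. It is at most $1/2$ under our hypotheses.

\begin{theorem}[First-Order Expansion]\label{thm:main}
Suppose that $\kappa,\mu_0=O(1)$ and $\lambda/\sigma\ge C_0p^{3/4}$. With probability $1-O(p^{-10})$, for every mode $k$ and every $t\ge t_0$,
\[
\uhat_k^{(t)}(\bW_k^{(t)})\t-\bU_k=\bZ_k\bV_k\Lam_k\inv+\mathbf{\Psi}^{(k)},
\]
where
\begin{equation}\label{eq:ours}
\|\mathbf{\Psi}^{(k)}\|_{2,\infty}\lesssim\sqrt{r(r+\log p)}\,\bigg(\frac{\sigma^2\sqrt p}{\lambda^2}+\frac{\sigma}{\lambda\sqrt p}\bigg).
\end{equation}
\end{theorem}

Theorem~\ref{thm:general} in Appendix~\ref{sec:general} allows $\kappa$ and $\mu_0$ to grow. For bounded $r$ we have $\gamma\lesssim(\lambda/\sigma)^{-1/3}$, so $t_0\le4+o(1)$.

\begin{remark}[Comparison to the Original Statement]\label{rem:compare}
Theorem 1 of \citet{az24} assumes that $p^{3/4}\sqrt{\log p}\lesssim\lambda/\sigma\le e^{cp}$ and uses a logarithmic number of iterations. These hypotheses imply ours (see Appendix~\ref{sec:general}). Its conclusion is that, with probability $1-O(p^{-9})$,
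\begin{equation}\label{eq:theirs}
\|\mathbf{\Psi}^{(k)}\|_{2,\infty}\lesssim\frac{\sigma^2r\sqrt p\log p}{\lambda^2}+\frac{\sigma r}{\lambda\sqrt p}.
\end{equation}
The bound \eqref{eq:ours} implies \eqref{eq:theirs} whenever $r\gtrsim\log p$ or $\lambda/\sigma\lesssim p\sqrt{r\log p}$. This includes the range $\lambda/\sigma\lesssim p$ that the paper singles out as the interesting one. In the remaining range \eqref{eq:theirs} is false, as we show next.
\end{remark}

\begin{proposition}[Necessity of the Logarithmic Term]\label{prop:log}
In the setting of Theorem~\ref{thm:main}, let the noise entries be $N(0,\sigma^2/4)$. Suppose that $r\ll\log p$ and $\lambda/\sigma\gg p\sqrt{r\log p}$. Then, with probability at least $1/p$,
\[
\max_k\|\mathbf{\Psi}^{(k)}\|_{2,\infty}\gtrsim\frac{\sigma\sqrt{r\log p}}{\lambda\sqrt p}.
\]
This matches \eqref{eq:ours} and exceeds the right-hand side of \eqref{eq:theirs} by a diverging factor.
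\end{proposition}

One example is a constant tensor with $\lambda/\sigma=p^2$. The discrepancy arises in the proof of Lemma 5 of \citet{az24}, which bounds $\|\bU_k\t\bZ_k\bV_k\|$ by a multiple of $\sigma\sqrt r$. At the stated probability level the correct order is $\sigma\sqrt{r+\log p}$.

\section{Distributional Theory}\label{sec:dist}

In this section we keep the hypotheses of Theorem~\ref{thm:main}, fix $t\ge t_0$, and assume in addition that $\mathrm{Var}(\cZ_{abc})\gtrsim\sigma^2$ for all entries. The first result implies Theorem 2 of \citet{az24}.

\begin{theorem}[Normal Approximation for Rows]\label{thm:rows}
Let $\Gam_k^{(m)}$ be the covariance matrix of $\Lam_k\inv\bV_k\t\bZ_k\t e_m$, and let $g\sim N(0,\bI_{r_k})$. Uniformly over convex Borel sets $A\subset\mathbb{R}^{r_k}$,
\[
\Big|\p\Big\{(\Gam_k^{(m)})^{-1/2}\big(\uhat_k^{(t)}(\bW_k^{(t)})\t-\bU_k\big)\t e_m\in A\Big\}-\p\{g\in A\}\Big|
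\lesssim\frac{\sigma r^{5/4}\sqrt{p\log p}}{\lambda}+\frac{r^{9/4}}{p}.
\]
\end{theorem}

The second implies their Theorem 6. Let $\widehat\cT$ be obtained by multiplying $\widetilde\cT$ along each mode $k$ by $\uhat_k^{(t)}(\uhat_k^{(t)})\t$. Fix an index $(i_1,i_2,i_3)$ and set
\[
v_k=\bV_k\t(e_{i_{k+1}}\otimes e_{i_{k+2}}),\qquad
\xi_k=e_{i_k}\t\bZ_k\bV_kv_k,\qquad
v^2=\sum_k\|v_k\|^2,\qquad
s^2=\sum_k\mathrm{Var}(\xi_k).
\]

\begin{theorem}[Asymptotic Normality of Entries]\label{thm:entries}
Suppose that $r^{3/2}\sqrt{\log p}\lesssim p^{1/4}$ and
\[
v\gg\frac{r^2\sqrt{\log p}}{p^{3/2}}+\frac{\sigma r^2\log p}{\lambda\sqrt p}.
\]
Then $(\widehat\cT-\cT)_{i_1i_2i_3}/s$ converges in distribution to $N(0,1)$.
\end{theorem}

\section{Related Work}\label{sec:related}

The expansion and both limit theorems are due to \citet{az24}, and the deletion of a noise slice in the analysis of \texttt{HOOI} is due to \citet{az22}. We keep that idea but use no result from either paper. \citet{zx} and \citet{luo} show that the distance from the iterates to the truth decays geometrically until it reaches the noise level. We use the same mechanism to compare two different runs.

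Leave-one-out arguments for eigenvectors were developed by \citet{zb} and \citet{abbe}; see \citet{ccfm} for a survey. The fact that the noiseless row of a leave-one-out estimate is easy to control is standard there. \citet{zb} and \citet{ling} combine leave-one-out sequences with a local contraction for the generalized power method. Closest to our strategy is \citet{ayz}, who compares the fixed point of a map with that of its leave-one-out version in phase synchronization. Our normalized bases are the classical graph representation of a subspace \citep{stewart}. The net bound on the spectral norm of a random tensor appears in \citet{ts}, and diagonal deletion is analyzed in \citet{cai}. What we add is the stability lemma for a \texttt{HOOI} update and the observation that it yields the whole expansion.

Other approaches to tensor inference have different targets. \citet{xzz} work with Gaussian noise, and \citet{mx} study tensor completion. \citet{xch} avoid leave-one-out arguments by combining a series for spectral projections with concentration inequalities for subgaussian polynomials. They obtain normal limits for low-rank linear functionals of $\cT$ when $\lambda/\sigma\gtrsim p^{3/4}r^{1/2}$, up to logarithms. Convergence of \texttt{HOOI} to stationary points for a general tensor is studied by \citet{lwy}. We know of no other proof of the row-wise expansion in the generality of \citet{az24}.

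\section{Discussion}\label{sec:discussion}

The conditions on $\kappa$ and the threshold $p^{3/4}$ are needed only for the initialization. From any starting projections within distance $1/20$ of the truth, however they depend on the data, the same proof gives the expansion as soon as $\lambda/\sigma$ exceeds a large multiple of $\sqrt{pr}$. We have not revisited the variance estimators, tests, or lower bounds of \citet{az24}. It would be interesting to know whether the argument also gives sharp results when the three dimensions have different orders.

\appendix

\section{Appendix Structure and a More General Theorem}\label{sec:general}

We first state the general form of the expansion, which is proved in Appendix~\ref{sec:proof}. Appendix~\ref{sec:consequences} derives Proposition~\ref{prop:log} and Theorems~\ref{thm:rows} and~\ref{thm:entries} from it.

\begin{theorem}[Generalization of Theorem~\ref{thm:main}]\label{thm:general}
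For a sufficiently small constant $c_0>0$, suppose that
\[
\kappa^2\mu_0^2r\le c_0p\qquad\text{and}\qquad\lambda/\sigma\ge C_0\max\{p^{3/4},\kappa\sqrt p\}.
\]
With probability $1-O(p^{-10})$, for every $k$ and every $t\ge t_0$,
\[
\uhat_k^{(t)}(\bW_k^{(t)})\t-\bU_k=(\bI-\bP_k^\star)\bZ_k\bV_k\Lam_k\inv+\mathbf{\Phi}^{(k)},
\]
where
\begin{equation}\label{eq:general}
\|\mathbf{\Phi}^{(k)}\|_{2,\infty}\lesssim\frac{\sigma^2\sqrt{pr}\,(\mu_0\sqrt r+\sqrt{\log p})}{\lambda^2},\qquad
\|\bP_k^\star\bZ_k\bV_k\Lam_k\inv\|_{2,\infty}\lesssim\frac{\sigma\mu_0\sqrt{r(r+\log p)}}{\lambda\sqrt p}.
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} follows because $\mathbf{\Psi}^{(k)}=\mathbf{\Phi}^{(k)}-\bP_k^\star\bZ_k\bV_k\Lam_k\inv$.

\begin{remark}[Comparison to the Original General Statement]
Theorem 14 of \citet{az24}, which contains their Theorem 1, assumes that
\[
\mu_0^2r\lesssim\sqrt p,\qquad \kappa^2\lesssim p^{1/4},\qquad
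\kappa p^{3/4}\sqrt{\log p}\lesssim\lambda/\sigma\le e^{cp},\qquad
t\asymp\log\frac{\lambda/\sigma}{C\kappa\sqrt{p\log p}} .
\]
For large $p$ these conditions imply both hypotheses of Theorem~\ref{thm:general}. They also imply $t\ge t_0$. Indeed, $\kappa\sqrt{p\log p}\lesssim(\lambda/\sigma)^{4/5}$ gives $t\asymp\log(\lambda/\sigma)$, while $\gamma\to0$ gives $t_0\ll\log(\lambda/\sigma)$. Adding the two bounds in \eqref{eq:general} yields
\[
\|\mathbf{\Psi}^{(k)}\|_{2,\infty}\lesssim\frac{\sigma^2\kappa^2\mu_0^2r\sqrt p\log p}{\lambda^2}+\frac{\sigma\kappa\mu_0r}{\lambda\sqrt p}+\frac{\sigma\mu_0\sqrt{r\log p}}{\lambda\sqrt p}.
\]
The first two terms are their bound. The third is the correction required by Proposition~\ref{prop:log}. It is absorbed by the others if $\kappa^2r\gtrsim\log p$ or $\lambda/\sigma\lesssim\kappa^2\mu_0p\sqrt{r\log p}$.
\end{remark}

\section{Proof of the First-Order Expansion (Theorem~\ref{thm:general})}\label{sec:proof}

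We state four lemmas, use them to prove the theorem, and then prove the lemmas. By rescaling, we take $\sigma=1$ from now on.

\subsection{Preliminary Lemmas: Noise, Initialization, and Stability}\label{sec:lemmas}

The first two lemmas are routine estimates in spectral norm.

\begin{lemma}[Noise bounds]\label{lem:noise}
(a) For deterministic matrices of compatible sizes and $u\ge0$, each of the following holds with probability at least $1-2e^{-u^2}$:
\begin{align*}
\|\bA\bZ_k\bB\|&\lesssim\|\bA\|\|\bB\|\big(\sqrt{\rank\bA}+\sqrt{\rank\bB}+u\big),\\
\|\cZ\times_1\bA_1\times_2\bA_2\times_3\bA_3\|&\lesssim\|\bA_1\|\|\bA_2\|\|\bA_3\|\big(\textstyle\sum_k\sqrt{\rank\bA_k}+u\big).
\end{align*}
(b) For some constant $K\ge1$, the following event has probability $1-O(e^{-p})$:
\[
\cE=\Big\{\|\cZ\|\le K\sqrt p,\quad\max_k\|\bZ_k\bQ_k^\star\|\le K\sqrt p,\quad\max_k\|\off(\bZ_k\bZ_k\t)\|\le Kp^{3/2}\Big\}.
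\]
\end{lemma}

\begin{lemma}[Warm start]\label{lem:init}
Under the hypotheses of Theorem~\ref{thm:general}, on $\cE$ we have $\|\uhat_k^{(0)}(\uhat_k^{(0)})\t-\bP_k^\star\|\le1/20$ for $k=2,3$.
\end{lemma}

The other two lemmas are deterministic and hold for any fixed $0<\rho\le1/200$. Consider a matrix of rank $d$ with compact singular value decomposition $\bT=\bU\Lam\bV\t$ and $\|\Lam\inv\|\le1/\lambda$. Call a pair $(\bZ,\bQ)$ \emph{admissible} if $\bQ$ is a projection and
\[
\|(\bI-\bQ)\bV\|\le1/10,\qquad\|\bZ\bQ\|\le\rho\lambda .
\]
Let $\uhat$ and $\vhat$ be the leading $d$ left and right singular vectors of $(\bT+\bZ)\bQ$. Write $[\bA]_{\bU}=\bA(\bU\t\bA)\inv$, which depends on $\bA$ only through its column space. We work with the bases
\[
\bL=[\uhat]_{\bU},\qquad\bR=[\vhat]_{\bV},
\]
in which both the rotation and the empirical singular values drop out.

\begin{lemma}[Stability of one update]\label{lem:step}
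(a) If $(\bZ,\bQ)$ is admissible, then $\|\uhat\uhat\t-\bU\bU\t\|\le2\rho$. The matrices $\bL$ and $\bR=\bQ\bR$ are uniquely defined, have norm at most $2$, and satisfy
\begin{equation}\label{eq:identities}
\bL=\big[\bU+\bZ\bR\Lam\inv\big]_{\bU},\qquad
\bR=\big[\bQ\bV+\bQ\bZ\t\bL\Lam\inv\big]_{\bV}.
\end{equation}
(b) Let $(\bZ',\bQ')$ also be admissible, with its associated objects marked by primes. Suppose that $\|\bZ x\|\le\rho\lambda\|x\|$ for all $x\in\ran\bQ+\ran\bQ'$, and put
\begin{equation}\label{eq:delta}
q=\|\bQ-\bQ'\|,\qquad
\delta=\frac{\|(\bZ-\bZ')\bR'\|+\|\bQ'(\bZ-\bZ')\t\bL'\|}{\lambda}.
\end{equation}
Then
\[
\|\uhat\uhat\t-\uhat'(\uhat')\t\|\le\|\bL-\bL'\|\le30\rho q+6\delta,\qquad
\|\bR-\bR'\|\le6(q+\delta).
\]
\end{lemma}

The Kronecker structure of \eqref{eq:hooi} supplies the condition on $\bZ$ in part (b). Let $\bQ$ and $\bQ'$ each be a Kronecker product of projections of rank at most $r$ on modes $k+1$ and $k+2$. Viewed as a $p_{k+1}\times p_{k+2}$ matrix, any $x\in\ran\bQ+\ran\bQ'$ has rank at most $2r$, so its singular values sum to at most $\sqrt{2r}\|x\|$. Applying $\bZ_k$ to each term of its singular value decomposition gives
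\begin{equation}\label{eq:lowrank}
\|\bZ_kx\|\le\sqrt{2r}\,\|\cZ\|\,\|x\|,\qquad x\in\ran\bQ+\ran\bQ'.
\end{equation}

Let $\mathcal B$ be the set of triples of projections $(\bP_1,\bP_2,\bP_3)$ with $\rank\bP_k=r_k$ and $\|\bP_k-\bP_k^\star\|\le1/20$.

\begin{lemma}[Comparison with a fixed point]\label{lem:track}
Let $\cZ$ and $\cZ'$ be any tensors of spectral norm at most $\rho\lambda/\sqrt{2r}$.

(a) Exactly one triple $(\bP_1',\bP_2',\bP_3')\in\mathcal B$ is left unchanged by each of the three updates \eqref{eq:hooi} for $\cT+\cZ'$. It is a measurable function of $\cZ'$. We write $\bQ_k'=\bP_{k+1}'\otimes\bP_{k+2}'$, and we write $\bL_k',\bR_k'$ for the bases associated with $(\bT_k+\bZ_k')\bQ_k'$.

(b) Run \texttt{HOOI} on $\cT+\cZ$ from projections within $1/20$ of $\bP_2^\star$ and $\bP_3^\star$. Let $\bL_k^{(t)},\bR_k^{(t)}$ be the bases associated with the update of mode $k$ in iteration $t\ge1$. Then
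\[
\|\bL_k^{(t)}-\bL_k'\|+\|\bR_k^{(t)}-\bR_k'\|\lesssim(60\rho)^{t-1}+\max_j\delta_j,
\]
where $\delta_j$ is the quantity $\delta$ in \eqref{eq:delta} formed from $\bZ_j,\bZ_j',\bQ_j',\bL_j',\bR_j'$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:mainproof}

\begin{proof}
Set
\[
\rho=\frac{K\sqrt{2pr}}{\lambda},\qquad
\eps=\frac{\sqrt p}{\lambda},\qquad
\nu=\max_k\|\bU_k\|_{2,\infty},\qquad
\omega=\mu_0\sqrt r+\sqrt{\log p}.
\]
Then $\eps\le\rho$ and $\nu\sqrt p\lesssim\omega\lesssim\sqrt p$. Since $r\lesssim\sqrt p$, we have $\rho\le1/200$ when $C_0$ is large. Take $C_1=60\sqrt2K$, so that $\gamma=60\rho$ and $t\ge t_0$ means $(60\rho)^{t-1}\le1/\lambda$.

The second bound in \eqref{eq:general} is immediate: its left-hand side is at most $\nu\|\bU_k\t\bZ_k\bV_k\|/\lambda$, and Lemma~\ref{lem:noise}(a) applies with $u^2=11\log p$. It remains to show that $\|\mathbf{\Phi}^{(k)}\|_{2,\infty}\lesssim\rho\omega/\lambda$.

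We work on $\cE$, where Lemma~\ref{lem:init} allows us to use Lemma~\ref{lem:track}. The conclusion of that lemma treats all modes alike, so it suffices to consider a row $m$ of mode $1$. We omit the superscript $(t)$, and matrices without a mode subscript refer to mode $1$.

\medskip\noindent
\textbf{Step 1: Removing all of the noise.}
Take $\cZ'=0$. The fixed point is the truth, with $\bL_j'=\bU_j$ and $\bR_j'=\bV_j$. Hence $\lambda\delta_j\le2\|\bZ_j\bQ_j^\star\|\lesssim\sqrt p$, and Lemma~\ref{lem:track} gives
\begin{equation}\label{eq:global}
\|\bL-\bU\|+\|\bR-\bV\|\lesssim\eps .
\end{equation}

\medskip\noindent
\textbf{Step 2: Removing one slice of the noise.}
Now take $\cZ'=\cZ\times_1(\bI-e_me_m\t)$. Write the deleted slice as a matrix $\bS=(\cZ_{mbc})_{b,c}$ and as a vector $z=\bZ\t e_m$. Both $\|\cZ'\|$ and $\|\bS\|$ are at most $\|\cZ\|$.

The fixed point for $\cZ'$ is defined on the event $\{\|\cZ'\|\le K\sqrt p\}$, which contains $\cE$. This event and the fixed point depend only on $\cZ'$, which is independent of $z$. Condition on $\cZ'$ and apply Lemma~\ref{lem:noise}(a) with $\bA=e_m\t$ and $u^2=11\log p$. Outside an event of probability $O(p^{-11})$,
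\begin{equation}\label{eq:indep}
\|z\t\bV\|+\|z\t\bR'\|\lesssim\omega,\qquad
\|z\t(\bR'-\bV)\|\lesssim\omega\|\bR'-\bV\|,\qquad
\|\bQ'z\|\lesssim r+\sqrt{\log p}\lesssim\sqrt p .
\end{equation}

Row $m$ of $\bZ'$ vanishes, so \eqref{eq:identities} gives $e_m\t\bL'=e_m\t\bU(\bI+\bU\t\bZ'\bR'\Lam\inv)\inv$. Since $\|\bZ'\bR'\Lam\inv\|\le2\rho$ and $\uhat'=\bL'\bU\t\uhat'$, we obtain
\[
\|\bP_1'e_m\|=\|e_m\t\uhat'\|\le\|e_m\t\bL'\|\le2\nu .
\]
The three matricizations of $\cZ-\cZ'$ are $e_mz\t$, $\bS\otimes e_m\t$, and $e_m\t\otimes\bS\t$. Therefore
\begin{align*}
\lambda\delta_1&=\|z\t\bR'\|+\|\bQ'z\|\,\|e_m\t\bL'\|\lesssim\omega+\nu\sqrt p\lesssim\omega,\\
\lambda\delta_j&\le4\|(\bZ_j-\bZ_j')\bQ_j'\|\le4\|\bS\|\,\|\bP_1'e_m\|\lesssim\nu\sqrt p\lesssim\omega\qquad(j=2,3).
\end{align*}
Lemma~\ref{lem:track} gives $\|\bR-\bR'\|\lesssim\omega/\lambda$, and then \eqref{eq:global} gives $\|\bR'-\bV\|\lesssim\eps$. By \eqref{eq:lowrank} and \eqref{eq:indep},
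\begin{equation}\label{eq:row}
\|z\t(\bR-\bV)\|\le\|\bZ(\bR-\bR')\|+\|z\t(\bR'-\bV)\|\lesssim\rho\omega+\eps\omega\lesssim\rho\omega .
\end{equation}

\medskip\noindent
\textbf{Step 3: Reading off the expansion.}
Let $\ubar=\uhat\bW\t$ and $\bC=\bU\t\ubar$, so that $\ubar=\bL\bC$. By the choice of $\bW$, the matrix $\bC$ is symmetric, and its eigenvalues are the cosines of the principal angles between $\bU$ and $\uhat$. Since $1-\cos\theta\le\sin^2\theta$ on $[0,\pi/2]$,
\begin{equation}\label{eq:cos}
\|\bI-\bC\|\le\|(\bI-\bP^\star)\ubar\|^2=\|(\bL-\bU)\bC\|^2\lesssim\eps^2 .
\end{equation}
By \eqref{eq:identities}, $\ubar=(\bU+\bZ\bR\Lam\inv)\bH$, where $\bH=(\bI+\bU\t\bZ\bR\Lam\inv)\inv\bC$ satisfies $\|\bH-\bI\|\lesssim\rho$. Writing $\ubar=(\bI-\bP^\star)\ubar+\bU\bC$ gives the exact formula
\[
\mathbf{\Phi}^{(1)}=(\bI-\bP^\star)\bZ(\bR-\bV)\Lam\inv\bH+(\bI-\bP^\star)\bZ\bV\Lam\inv(\bH-\bI)-\bU(\bI-\bC).
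\]
For any matrix $\bA$, row $m$ of $(\bI-\bP^\star)\bA$ has norm at most $\|e_m\t\bA\|+\nu\|\bA\|$. We have $\|\bZ(\bR-\bV)\|\lesssim\rho\sqrt p$ by \eqref{eq:lowrank} and \eqref{eq:global}, and $\|\bZ\bV\|\lesssim\sqrt p$ on $\cE$. Using \eqref{eq:row}, \eqref{eq:indep}, and \eqref{eq:cos} for the three terms in turn,
\[
\|e_m\t\mathbf{\Phi}^{(1)}\|\lesssim\frac{\rho\omega+\nu\rho\sqrt p}{\lambda}+\frac{(\omega+\nu\sqrt p)\rho}{\lambda}+\frac{\nu\sqrt p\,\eps}{\lambda}\lesssim\frac{\rho\omega}{\lambda}.
\]
None of the events used depends on $t$. A union bound over the $O(p)$ rows of the three modes completes the proof.
\end{proof}

\subsection{Proofs of the Preliminary Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
The unit sphere of a $d$-dimensional space has a $1/6$-net with at most $13^d$ points. The maximum modulus of a quadratic, bilinear, or trilinear form over unit vectors is at most twice its maximum over such nets.

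In (a), the test vectors can be restricted to the ranges of $\bA$ and $\bB\t$, or of the $\bA_k$. For fixed test vectors, the form is a linear combination of the entries of $\cZ$. Its coefficient vector has norm at most the product $M$ of the spectral norms of these matrices. By Hoeffding's inequality \citep[Theorem 2.6.3]{vershynin}, its modulus exceeds $My$ with probability at most $2e^{-cy^2}$. A union bound over the nets proves (a). Taking $u=\sqrt p$ gives the first two bounds in $\cE$, since $\rank\bQ_k^\star\le r^2\lesssim p$.

For the third bound, fix a unit vector $x$ and write
\[
x\t\off(\bZ_k\bZ_k\t)x=\sum_l\Big[\Big(\sum_ax_a(\bZ_k)_{al}\Big)^2-\sum_ax_a^2(\bZ_k)_{al}^2\Big].
\]
This is a sum of $O(p^2)$ independent centered variables with subexponential norm $O(1)$. By Bernstein's inequality \citep[Theorem 2.8.1]{vershynin}, its modulus exceeds $y$ with probability at most $2\exp(-c\min\{y^2/p^2,y\})$. Take $y=Kp^{3/2}/2$ with $K$ large, and apply a union bound over the net.
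\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:init}]
Drop the subscript $k$, and let $\ell\ge\lambda$ be the smallest nonzero singular value of $\bT$. Then
\[
\bE:=\off(\widetilde\bT\widetilde\bT\t)-\bT\bT\t=-\diag(\bT\bT\t)+\off(\bT\bZ\t+\bZ\bT\t)+\off(\bZ\bZ\t).
\]
We have $\|\bT\|\le\kappa\ell$, and $\|\off(\bA)\|\le2\|\bA\|$ for every square matrix $\bA$. Hence, on $\cE$,
\[
\frac{\|\bE\|}{\ell^2}\le\kappa^2\|\bU\|_{2,\infty}^2+\frac{4\kappa\|\bZ\bV\|}{\lambda}+\frac{Kp^{3/2}}{\lambda^2}\lesssim c_0+\frac1{C_0}+\frac1{C_0^2}.
\]
Choose the constants so that $\|\bE\|\le\ell^2/40$. The Davis--Kahan theorem bounds the distance between the leading spectral projections of $\bT\bT\t$ and $\bT\bT\t+\bE$ by $\|\bE\|/(\ell^2-\|\bE\|)\le1/20$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We first note that normalization is Lipschitz. If $\|\bA-\bU\|\le1/3$, then $\|(\bU\t\bA)\inv\|\le3/2$ and $\|[\bA]_{\bU}\|\le2$. If also $\|\bA'-\bU\|\le1/3$, then
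\begin{equation}\label{eq:lip}
\big\|[\bA]_{\bU}-[\bA']_{\bU}\big\|=\big\|(\bI-[\bA']_{\bU}\bU\t)(\bA-\bA')(\bU\t\bA)\inv\big\|\le5\|\bA-\bA'\| .
\end{equation}
The same holds with $\bV$ in place of $\bU$.

(a) The matrix $\bT\bQ=\bU\Lam(\bQ\bV)\t$ has rank $d$, and its nonzero singular values are at least $0.9\lambda$. By Weyl's inequality, $(\bT+\bZ)\bQ$ has $d$ singular values above $\lambda/2$, and the others are at most $\rho\lambda$. Its leading subspaces are therefore unique, and $\bQ\vhat=\vhat$. With $\widehat\Lam$ the diagonal matrix of leading singular values,
\[
\uhat\widehat\Lam=\bU\Lam\bV\t\vhat+\bZ\vhat,\qquad
\vhat\widehat\Lam=\bQ\bV\Lam\bU\t\uhat+\bQ\bZ\t\uhat .
\]
The first equation gives $\|(\bI-\bU\bU\t)\uhat\|\le\|\bZ\bQ\|\|\widehat\Lam\inv\|\le2\rho$. In particular, $\bL$ exists and $\|\bL\|\le2$.

Multiply the second equation on the right by $(\bU\t\uhat)\inv\Lam\inv$. This shows that $\bQ\bV+\bQ\bZ\t\bL\Lam\inv$ has the same column space as $\vhat$. It lies within $1/10+2\rho\le1/3$ of $\bV$. Thus $\bR$ exists, has norm at most $2$, and satisfies \eqref{eq:identities}. Multiplying the first equation by $(\bV\t\vhat)\inv\Lam\inv$ shows in the same way that $\bU+\bZ\bR\Lam\inv$ has the same column space as $\uhat$. It lies within $2\rho$ of $\bU$, and the identity for $\bL$ follows.

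(b) Put $a=\|\bL-\bL'\|$ and $b=\|\bR-\bR'\|$. We have
\begin{align*}
\bZ\bR-\bZ'\bR'&=\bZ(\bR-\bR')+(\bZ-\bZ')\bR',\\
\bQ\bZ\t\bL-\bQ'(\bZ')\t\bL'&=\bQ\bZ\t(\bL-\bL')+(\bQ-\bQ')\bZ\t\bL'+\bQ'(\bZ-\bZ')\t\bL' .
\end{align*}
The columns of $\bR-\bR'$ and of $\bQ-\bQ'$ lie in $\ran\bQ+\ran\bQ'$. Applying \eqref{eq:lip} to \eqref{eq:identities} therefore gives
\[
a\le5(\rho b+\delta),\qquad b\le5(q+\rho a+2\rho q+\delta).
\]
Since $\rho\le1/200$, substituting the first inequality into the second yields $b\le6(q+\delta)$, and then $a\le30\rho q+6\delta$. Finally, with $\bP'=\uhat'(\uhat')\t$,
\[
\|\uhat\uhat\t-\bP'\|=\|(\bI-\bP')\uhat\|=\|(\bI-\bP')(\bL-\bL')\bU\t\uhat\|\le a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:track}]
Any two triples of projections satisfy
\[
\|\bP_{k+1}\otimes\bP_{k+2}-\bP_{k+1}'\otimes\bP_{k+2}'\|\le2\max_{j\ne k}\|\bP_j-\bP_j'\| .
\]
Together with $\bQ_k^\star\bV_k=\bV_k$ and \eqref{eq:lowrank}, this shows that every update from a point of $\mathcal B$, with either noise tensor, meets the hypotheses of both parts of Lemma~\ref{lem:step}. By part (a) of that lemma, the result stays in $\mathcal B$.

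(a) Consider the map that updates all three modes simultaneously for $\cT+\cZ'$. Lemma~\ref{lem:step}(b), with both noise matrices equal to $\bZ_k'$, shows that it contracts the metric $\max_k\|\bP_k-\bP_k'\|$ by the factor $60\rho\le1/2$. As $\mathcal B$ is compact, Banach's theorem gives a unique fixed point. It is measurable because it is the limit of the iterates started at the truth.

(b) Let $\delta=\max_j\delta_j$ and $D_t=\max_k\|\uhat_k^{(t)}(\uhat_k^{(t)})\t-\bP_k'\|$, where $k\in\{2,3\}$ for $t=0$. Each update in iteration $t$ uses projections from iterations $t$ and $t-1$. Its comparison with the fixed point therefore has $q\le2\max\{D_t,D_{t-1}\}$, and Lemma~\ref{lem:step}(b) gives
\[
D_t\le60\rho\max\{D_t,D_{t-1}\}+6\delta .
\]
Thus either $D_t\le12\delta$ or $D_t\le60\rho D_{t-1}+6\delta$. Since $D_0\le1$, it follows that $D_t\le(60\rho)^t+12\delta$. Hence $q\lesssim(60\rho)^{t-1}+\delta$, and one more application of Lemma~\ref{lem:step}(b) proves the claim.
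\end{proof}

\section{Proofs of the Consequences}\label{sec:consequences}

Here $\sigma=1$ and $\kappa,\mu_0=O(1)$, and we keep the notation of Appendix~\ref{sec:mainproof}. Thus $\nu\asymp\sqrt{r/p}$ and $\|\bV_k\|_{2,\infty}\le\|\bQ_k^\star\|_{2,\infty}\le\nu^2$. All nonzero singular values of every $\bT_k$ are of order $\lambda$, because $\|\bT_k\|_F$ does not depend on $k$ and $r_k\asymp r$.

\subsection{Proof of Proposition~\ref{prop:log}}
\begin{proof}
Choose a mode $k$ whose smallest singular value is $\lambda$, and a row $m$ with $\|e_m\t\bU_k\|^2\ge r_k/p_k$. The $(m,r_k)$ entry of $\bP_k^\star\bZ_k\bV_k\Lam_k\inv$ is a centered Gaussian with standard deviation $\|e_m\t\bU_k\|/(2\lambda)\gtrsim\sqrt r/(\lambda\sqrt p)$. For large $p$, it exceeds $\sqrt{\log p}$ standard deviations with probability at least $2/p$. By \eqref{eq:general} and the hypotheses, with probability $1-O(p^{-10})$,
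\[
\|\mathbf{\Phi}^{(k)}\|_{2,\infty}\lesssim\frac{\sqrt{pr\log p}}{\lambda^2}\ll\frac{\sqrt{r\log p}}{\lambda\sqrt p}.
\]
This proves the lower bound. The ratios of the two terms in \eqref{eq:theirs} to that bound are $p\sqrt{r\log p}/\lambda$ and $\sqrt{r/\log p}$, and both tend to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rows}}
We use three known facts about $g\sim N(0,\bI_d)$ and convex Borel sets $A$. The first two are in \citet{raic}, and the third is in \citet{dmr}.
\begin{enumerate}
\item[(i)] If the $X_i$ are independent centered vectors whose sum has covariance $\bI_d$, then $|\p\{\sum_iX_i\in A\}-\p\{g\in A\}|\lesssim d^{1/4}\sum_i\mathbb{E}\|X_i\|^3$.
\item[(ii)] The probability that $g$ lies within $\eta$ of the boundary of $A$ is $O(d^{1/4}\eta)$.
\item[(iii)] The total variation distance between $N(0,\mathbf{\Sigma})$ and $N(0,\bI_d)$ is $O(\|\mathbf{\Sigma}-\bI_d\|_F)$.
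\end{enumerate}

\begin{proof}
Drop the subscript $k$ and put $w=(\bI-\bP^\star)e_m$. Row $m$ of the linear term in Theorem~\ref{thm:general} is
\[
X=\sum_{a,l}w_a\bZ_{al}\Lam\inv\bV\t e_l,\qquad\text{with}\qquad\mathrm{Cov}(X)=\sum_aw_a^2\,\Gam^{(a)}.
\]
Every $\Gam^{(a)}$ has eigenvalues of order $\lambda^{-2}$, and $\sum_{a\ne m}w_a^2\le1-w_m^2\le2\nu^2$. The covariance of $Y=(\Gam^{(m)})^{-1/2}X$ is therefore within $O(\sqrt r\nu^2)=o(1)$ of the identity in Frobenius norm. The third absolute moments of the summands of $Y$ add up to
\[
O\Big(\sum_a|w_a|^3\sum_l\|\bV\t e_l\|^3\Big)=O(r\nu^2).
\]
By (i) and (iii), the laws of $Y$ and $g$ differ by $O(r^{5/4}\nu^2)=O(r^{9/4}/p)$ on convex sets. With probability $1-O(p^{-10})$, the standardized remainder has norm at most $\eta=Cr\sqrt{p\log p}/\lambda$. Apply the preceding estimate to the inner and outer $\eta$-parallel sets of $A$, which are convex, and use (ii).
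\end{proof}

\subsection{Proof of Theorem~\ref{thm:entries}}
\begin{proof}
All bounds below hold with probability $1-o(1)$. Let $\mathbf{\Delta}_k=\ubar_k-\bU_k$. Since $r\lesssim p^{1/6}$, Theorem~\ref{thm:main} gives $\lambda\|\mathbf{\Psi}^{(k)}\|_{2,\infty}=o(1)$. With \eqref{eq:indep}, this gives $\|\mathbf{\Delta}_k\|_{2,\infty}\lesssim\omega/\lambda\lesssim\nu$. Also $\|\mathbf{\Delta}_k\|\lesssim\eps$ by \eqref{eq:global} and \eqref{eq:cos}.

We have $\widehat\cT=\widehat\cC\times_1\ubar_1\times_2\ubar_2\times_3\ubar_3$, where $\widehat\cC=\widetilde\cT\times_1\ubar_1\t\times_2\ubar_2\t\times_3\ubar_3\t$. By \eqref{eq:cos}, Lemma~\ref{lem:noise}, and $\|\cC\|\lesssim\lambda$,
\[
\|\widehat\cC-\cC\|\lesssim\lambda\eps^2+\eps\|\cZ\|+\|\cZ\times_1\bU_1\t\times_2\bU_2\t\times_3\bU_3\t\|\lesssim p/\lambda+\omega .
\]
Replacing $\widehat\cC$ by $\cC$ thus changes $\widehat\cT_{i_1i_2i_3}$ by $O(\nu^3(p/\lambda+\omega))$. Next substitute $\ubar_k=\bU_k+\mathbf{\Delta}_k$. The terms with at least two factors $\mathbf{\Delta}_k$ are $O(\nu\omega^2/\lambda)$. Both errors are $o(v)$ by hypothesis. The term containing only $\mathbf{\Delta}_k$ is $e_{i_k}\t\mathbf{\Delta}_k\Lam_kv_k=\xi_k+o(v)$. Hence
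\[
(\widehat\cT-\cT)_{i_1i_2i_3}=\xi_1+\xi_2+\xi_3+o(v).
\]
The lower bound on the variances gives $s\asymp v$. Each $\xi_k$ is a linear combination of the entries of one slice, with coefficients at most $\nu^2v=o(s)$ in modulus. Slices from different modes share $O(p)$ entries, so the covariances between the $\xi_k$ are $O(p\nu^4v^2)=o(s^2)$. Lyapunov's central limit theorem completes the proof.
\end{proof}

\end{document}
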